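\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\T{\mathbb T}
\def\E{\mathbb E}\def\P{\mathbb P}\def\K{\mathbb K}
\def\F{\mathcal F}\def\G{\mathcal G}
\def\eps{\varepsilon}\def\vt{\vartheta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{Exponential and anomalous decay of mass for inertial coalescing particles in an incompressible random flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We consider coalescing inertial particles on $\T^d$, $d\geq2$, driven through Stokes drag by a smooth, homogeneous, incompressible velocity field that is white in time. No small-mass limit is taken, and the density solves a stochastic kinetic equation with quadratic loss. We prove that the expected mass decays exponentially if and only if the sum $\Sigma$ of the first $d$ Lyapunov exponents of the particle dynamics is negative. If $\Sigma>0$, the optimal algebraic decay exponent is almost surely $1/q_*$, where $q_*\in(0,1]$ is determined by the negative moments of volume growth. The decay is exponential at small Stokes numbers and of exact order $1/t$ at large ones, and every exponent in $(1,\infty)$ occurs in between. The same three regimes govern the time a dilute cloud needs to lose a given fraction of its mass.
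\end{abstract}

\section{Introduction}

\subsection{Inertial particles and preferential concentration}

A heavy particle adjusts to the velocity of the surrounding fluid only after a response time $\tau$. Because of this delay, a uniform cloud develops clusters even in an incompressible fluid, and the clusters are believed to speed up processes such as the formation of rain. The relevant parameter is the Stokes number, the ratio of $\tau$ to the time scale of the velocity gradients. Its two extremes are described by the collision theories of Saffman and Turner \cite{ST} and of Abrahamson \cite{Abr}. For the large physics literature on intermediate values, see \cite{BFF} and the review \cite{BGM}.

A central prediction of that literature, due to Bec \cite{Bec}, concerns the Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_{2d}$ of the motion in position--velocity space. Below a critical Stokes number, $\lambda_1+\dots+\lambda_d$ should be negative and the particles should lie on a fractal set. Above it, they should fill space. The evidence consists of simulations and formal expansions \cite{Bec,BCHT,Hor}. Rigorous results include the existence of a random attractor \cite{SS} and the ergodicity of the linearized pair dynamics \cite{GHW}.

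Cerrai, Flandoli and Xie \cite{CFX2} asked what clustering does to the mass of a coalescing cloud. They obtained an exponential bound for the first-order equation derived in \cite{CFX1} in a small-mass limit, when the noise is a single cellular Hamiltonian field $\sigma$ on $\T^2$. There the particles are pushed onto a fixed separatrix by a drift which, for constant friction, is a multiple of $D\sigma\,\sigma$. This drift vanishes for incompressible plane waves, and a statistically homogeneous flow has no preferred set onto which particles could be pushed. Here we answer the question for homogeneous flows, keeping the inertia of the particles.

\subsection{The particle system and the kinetic equation}

Each particle obeys
\begin{equation}\label{part}
dx=v\,dt,\qquad \tau\,dv=-v\,dt+W(dt,x),
\end{equation}
where $W$ is a smooth Kraichnan field on $\T^d$, common to all particles. Since $W$ is fixed, $\tau$ is the Stokes number up to a constant factor. As in \cite{CFX2,FH}, particles at the same place coalesce at a constant rate $R_0>0$. The mean-field equation for their density $F_t(x,v)$ is
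\begin{equation}\label{kin}
dF+v\cdot\nabla_xF\,dt+\frac1\tau\dv_v\big(F\,(\circ W(dt,x)-v\,dt)\big)=-R_0\,\rho F\,dt,\qquad \rho_t(x)=\int F_t(x,v)\,dv .
\end{equation}
This is a one-species, constant-rate version of the stochastic Smoluchowski model of \cite{FHP}, and we take it as our starting point. The mass $M(t)=\int\rho_t\,dx$ satisfies $M'=-R_0\int\rho^2dx$, so that
\begin{equation}\label{univ}
M(t)\leq\frac{(2\pi)^d}{R_0\,t}.
\end{equation}
The order $1/t$ is that of a well-mixed cloud. The exponential decay caused by the finiteness of the number of particles \cite{KCB} is a different effect, absent from \eqref{kin}.

\subsection{Setting and main result}

Let $J_t$ be the largest factor by which the linearization of \eqref{part} expands $d$-dimensional volumes. Its growth rate is $\Sigma=\lambda_1+\dots+\lambda_d$. Let $q_*\in[0,1]$ be the order up to which the moments $\E J_t^{-q}$, $0<q\leq1$, decay exponentially. We find three regimes:
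\begin{center}
\begin{tabular}{lll}
 & decay of $M(t)$ & time to lose half the mass, $R_0\to0$\\ \hline
$\Sigma<0$ & exponential & $\sim|\Sigma|^{-1}\log(1/R_0)$\\
$\Sigma>0$, $q_*<1$ & optimal exponent $1/q_*>1$ & $R_0^{-q_*+o(1)}$\\
$\E J_t^{-1}$ decays exponentially & $\asymp1/t$ & $\asymp1/R_0$
\end{tabular}
\end{center}
We also prove that the first regime holds for small $\tau$, the third for large $\tau$, and the second on a nonempty open set of values of $\tau$. In particular a critical Stokes number exists, and it marks a change in the law of coalescence.

The second regime has a simple heuristic explanation. When the mass is $m\ll1$, a particle is lost if the volume around it contracts by a factor $m$. This happens at rate $m^{q_*}$, which suggests $m'\approx-m^{1+q_*}$. To our knowledge this anomalous law has not been proposed before, although the link between volume fluctuations and the multifractality of the density is known in physics \cite{BGH}.

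\subsection{Strategy of the proof}

The dynamics forms caustics and \eqref{kin} is nonlocal in $v$, so there is neither an explicit solution nor an evident comparison principle.

\smallskip\noindent\emph{Step 1.} Seen from any particle, the field has the same law. Hence the linearization along any trajectory is a product of independent random matrices.

\smallskip\noindent\emph{Step 2.} For the upper bounds we follow the particles with a tree of balls, as in the dimension estimate of Douady and Oesterl\'e \cite{DO}. The mass surviving in a ball is bounded by its initial mass and also by its spatial volume. We choose the better bound branch by branch.

\smallskip\noindent\emph{Step 3.} For the lower bounds we control the density at a tagged particle by a Riesz potential in phase space, and show that its moments of order $q<q_*$ contract. This combines the potential-theoretic and transversality methods of \cite{Fal,LY}, the analysis of two-point motions in \cite{BS}, and the use of fractional moments familiar from multiplicative cascades \cite{KP}.

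\smallskip\noindent\emph{Step 4.} The sign of $\Sigma$ for small $\tau$ comes from an exact identity for a matrix Riccati equation. For large $\tau$ we perturb the frictionless system.

\subsection{Organization of the paper}

Section~\ref{s2} states the results. Sections~\ref{s3} and~\ref{s4} study the flow and the two-point motion. Section~\ref{s5} treats the exponents and proves Theorem~\ref{T2}. Sections~\ref{s6} and~\ref{s7} carry out Steps 2 and 3, and Section~\ref{s8} proves Theorems~\ref{T1} and~\ref{T3}. Section~\ref{s9} discusses extensions and what remains open.

\section{Notations, assumptions and main results}\label{s2}

Let $d\geq2$, $\T^d=(\R/2\pi\Z)^d$ and $E=\T^d\times\R^d$. For $\zeta$ in the group $E$, we write $|\zeta|$ for its distance from $0$ and $\langle\zeta\rangle=\min(1,|\zeta|)$.

Fix a finite set $\K\subset\Z^d\setminus\{0\}$ and amplitudes $a_k>0$, $k\in\K$. The index $m$ runs over the pairs $(k_m,b_m)$, where $k_m\in\K$ and $b_m$ belongs to a fixed orthogonal basis of $k_m^\perp$ whose vectors have length $a_{k_m}$. We set
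\[
W(t,x)=\sum_m b_m\big(\sin(k_m\cdot x)\,w_m(t)+\cos(k_m\cdot x)\,w_m'(t)\big),
\]
where $w_m,w_m'$ are independent Brownian motions with filtration $(\F_t)$. We assume the following throughout.
\begin{itemize}
\item[(H)] $\K$ contains the coordinate vectors $e_i$ and the vectors $e_i+e_j$, $i<j$.
\item[(I)] $F_0$ is continuous, nonnegative, compactly supported and not identically zero.
\end{itemize}
Let $\Phi_{s,t}$ be the flow of \eqref{part} on $E$, let $x_{s,t}$ be its position component, and put $\Phi_t=\Phi_{0,t}$. A solution of \eqref{kin} is a continuous function $F\geq0$ such that
\begin{equation}\label{lag}
F_t(\Phi_tz)=e^{dt/\tau}F_0(z)\,e^{-K_{0,t}(z)},\qquad K_{s,t}(z):=R_0\int_s^t\rho_u(x_{s,u}(z))\,du .
\end{equation}
By It\^o's formula it satisfies \eqref{kin} weakly. Existence and uniqueness are checked in Section~\ref{s3}.

Put $X_m=b_mk_m^\top$ and $B=\sum_mX_mw_m$. Then $X_m^2=0$, and by (H) the $X_m$ span $\mathfrak{sl}_d(\R)$. Let $A_t$ be the fundamental matrix of
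\begin{equation}\label{lin}
dr=p\,dt,\qquad\tau\,dp=-p\,dt+dB\,r .
\end{equation}
It has the law of $D\Phi_t(z)$ for every $z$. For a matrix $G$ with singular values $s_1\geq\dots\geq s_{2d}$, let $J(G)=s_1\cdots s_d=\|\wedge^dG\|$, and put $J_t=J(A_t)$. Since $J$ is submultiplicative, the limits
\[
\Sigma=\lim_{t\to\infty}\frac1t\,\E\log J_t=\lambda_1+\dots+\lambda_d,\qquad
\Lambda(q)=\lim_{t\to\infty}\frac1t\log\E J_t^{-q},\quad 0<q\leq1,
\]
exist. We define
\[
q_*=\sup\{q\in(0,1]:\Lambda(q)<0\},\qquad\sup\emptyset=0 .
\]
We will see that $q_*>0$ if and only if $\Sigma>0$.

\begin{Theorem}\label{T1}
Let $\tau,R_0>0$. Then $\E M(t)$ decays exponentially if and only if $\Sigma<0$. More precisely:
\begin{itemize}
\item[1.] If $\Sigma<0$, there are $\gamma,\gamma'>0$, independent of $R_0$ and $F_0$, and $C>0$ such that
\[
C^{-1}e^{-\gamma't}\leq\E M(t)\leq Ce^{-\gamma t},\qquad t\geq0 .
\]
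Moreover $\limsup_{t\to\infty}t^{-1}\log M(t)\leq-\gamma$ almost surely.
\item[2.] If $\Sigma\geq0$, then $t^{-1}\log\E M(t)\to0$ and, with $1/0=\infty$,
\[
\limsup_{t\to\infty}\frac{\log M(t)}{\log t}=\limsup_{t\to\infty}\frac{\log\E M(t)}{\log t}=-\frac1{q_*},\qquad\P\text{-a.s.}
\]
\item[3.] If $\Lambda(1)<0$, there is a constant $c>0$ such that $\liminf_{t\to\infty}tM(t)\geq c$ almost surely.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T2}
The functions $\tau\mapsto\Sigma$ and $\tau\mapsto q_*$ are continuous on $(0,\infty)$.
\begin{itemize}
\item[1.] For small $\tau$ we have $\Sigma\leq-c_0\tau+C\tau^{5/4}$, where
\[
c_0=\frac14\sum_{k,l\in\K}a_k^2a_l^2\,|k|^2|l|^2\sin^4\angle(k,l)>0 .
\]
\item[2.] As $\tau\to\infty$, $\tau^{2/3}\Sigma$ has a positive limit, and $\Lambda(1)<0$ for all large $\tau$.
\end{itemize}
Consequently $q_*$ takes every value in $[0,1]$.
\end{Theorem}

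The last result concerns dilute clouds, since multiplying $F_0$ by a small factor has the same effect on $M(t)/M(0)$ as multiplying $R_0$ by it.

\begin{Theorem}\label{T3}
Fix $\tau$, $F_0$ and $\vt\in(0,1)$, and let $t_\vt$ be the first time at which $M(t)=\vt M(0)$. As $R_0\to0$, the following limits hold in probability:
\[
\frac{t_\vt}{\log(1/R_0)}\to\frac1{|\Sigma|}\quad\text{if }\Sigma<0,\qquad\qquad
\frac{\log t_\vt}{\log(1/R_0)}\to q_*\quad\text{if }\Sigma\geq0 .
\]
If $\Lambda(1)<0$, then $R_0t_\vt$ is tight in $(0,\infty)$.
\end{Theorem}

\begin{Remark}{\em
The condition $\Sigma<0$ says that the Kaplan--Yorke dimension of the particle dynamics is less than $d$. In that case the first limit in Theorem~\ref{T3} does not depend on $\vt$, so the loss is abrupt: almost all the mass disappears around the time $|\Sigma|^{-1}\log(1/R_0)$. When $\Sigma=0$, the expected mass decays faster than every power but not exponentially.}
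\end{Remark}

\section{Characteristic-flow representation}\label{s3}

Replacing $(t,v,R_0)$ by $(\tau^{-2/3}t,\tau^{2/3}v,\tau^{2/3}R_0)$ turns \eqref{part} into
\begin{equation}\label{resc}
dx=v\,dt,\qquad dv=-\kappa v\,dt+W(dt,x),\qquad\kappa=\tau^{-1/3}.
\end{equation}
This multiplies $\Sigma$ and $\Lambda$ by $\tau^{2/3}$ and leaves $q_*$ unchanged. We use these variables from now on, except in Section~\ref{small}. In them, the linear system also makes sense for $\kappa=0$. Constants $c,C$ may change from line to line.

The substitution $u=v-W(t,x)$ turns \eqref{resc} into a random ordinary differential equation. Its vector field is continuous in $t$, smooth and of linear growth in $(x,u)$, and has divergence $-d\kappa$. Hence $\Phi_{s,t}$ is a flow of diffeomorphisms with Jacobian $e^{-d\kappa(t-s)}$.

On a bounded time interval, the sets $\Phi_t(\supp F_0)$ lie in one compact set. Formula \eqref{lag} therefore maps a continuous $\rho\geq0$ to the continuous function $\int F\,dv$, and this is a Lipschitz map of Volterra type in the supremum norm. Picard iteration gives a unique solution, which is global and adapted. The measures $\mu_t=F_t\,dx\,dv$ satisfy
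\begin{equation}\label{push}
\mu_t=(\Phi_{s,t})_*\big(e^{-K_{s,t}}\mu_s\big)\leq(\Phi_{s,t})_*\mu_s .
\end{equation}

\begin{Lemma}\label{kill}
Let $S\subset E$ be a Borel set. Suppose that, for every $u\in[s,t]$, the set $x_{s,u}(S)$ is contained in a set of volume at most $\mathcal V$. Then $\mu_t(\Phi_{s,t}S)\leq\mathcal V/(R_0(t-s))$.
\end{Lemma}

\begin{proof}
Let $\rho_u^S\leq\rho_u$ be the spatial density of the restriction of $\mu_u$ to $\Phi_{s,u}S$, and let $m(u)$ be its mass. By \eqref{push} and the Cauchy--Schwarz inequality,
$m'=-R_0\int\rho\rho^S dx\leq-R_0m^2/\mathcal V$.
\end{proof}

We now move to the frame of a particle. Let $z$ be $\F_s$-measurable. Rotating each pair $(dw_m,dw_m')$ by the adapted angle $k_m\cdot x_{s,t}(z)$ gives, by L\'evy's theorem, new independent Brownian motions $\tilde w_i$. The addition formulas show that $\zeta\mapsto\Phi_{s,t}(z+\zeta)-\Phi_{s,t}(z)$ is the flow of
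\begin{equation}\label{rel}
dr=p\,dt,\qquad dp=-\kappa p\,dt+\sum_i\sigma_i(r)\,d\tilde w_i,
\end{equation}
where the $\sigma_i$ are the fields $b_m\sin(k_m\cdot r)$ and $b_m(\cos(k_m\cdot r)-1)$. Thus \emph{the flow relative to $z$ is independent of $\F_s$, and its law does not depend on $z$}.

We write $\Xi_t$ for the flow of \eqref{rel} started at time $0$, and identify $A_t$ with $D\Xi_t(0)$. Set
\[
H_T=1+\sup_{|\zeta|\leq1}\Big(\sup_{t\leq T}\big(|D\Xi_t(\zeta)|+|D^2\Xi_t(\zeta)|\big)+|D(\Xi_T^{-1})(\zeta)|\Big).
\]
The coefficients have bounded derivatives of every positive order. By the standard estimates for stochastic flows \cite[Chapter 4]{Kun}, $H_T$ has moments of all orders, and $\E\|A_t^{\pm1}\|^n\leq e^{C_nt}$ for every $n$.

The same estimates give all moments for the largest speed reached up to time $T$ by particles starting in $\supp F_0$. Since $F_t\leq e^{d\kappa t}\sup F_0$, it follows that
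\begin{equation}\label{first}
\E\sup_{t\leq T}\|\rho_t\|_\infty^2\leq C_T,\qquad\text{and so}\qquad\E K_{0,T}(z)\leq C_TR_0 .
\end{equation}
Finally, the velocity of one particle is an Ornstein--Uhlenbeck process. By \eqref{push},
\begin{equation}\label{vel}
\E\,\mu_t(|v|>V)\leq Ce^{-cV^2},\qquad t,V\geq0 .
\end{equation}
The constants in \eqref{first} and \eqref{vel} do not depend on $R_0$.

\section{Non-degeneracy of the two-point motion}\label{s4}

Let $g$ be a standard Gaussian vector in $\R^{2d}$. For an invertible matrix $G$ and $\beta\in[d,d+1]$, set
\[
\Psi_\beta(G)=\E|Gg|^{-\beta},\qquad\Psi=\Psi_d .
\]

\begin{Lemma}\label{dens}
The following bounds hold uniformly for $\kappa$ in bounded subsets of $[0,\infty)$ and $t$ in bounded subsets of $[1,\infty)$.
\begin{itemize}
\item[1.] Let $r_t$ be the position component of $\Xi_t\zeta$, with $\zeta\in E\setminus\{0\}$. For every $N$,
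\[
|\E e^{i\xi\cdot r_t}|\leq C_N(1+\langle\zeta\rangle|\xi|)^{-N},\qquad\xi\in\Z^d .
\]
In particular, $r_t$ has a density on $\T^d$ bounded by $C\langle\zeta\rangle^{-d}$.
\item[2.] There is $C_0\geq1$ such that $\E|GA_1y|^{-\beta}\leq C_0\Psi_\beta(G)|y|^{-\beta}$ for all invertible $G$, all $y\neq0$ and all $\beta\in[d,d+1]$.
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Step 1.} Let $\|r\|$ be the distance from $r$ to $2\pi\Z^d$, and let $\Pi_k$ be the projection onto $k^\perp$. We claim that
\begin{equation}\label{coer}
\sum_i(\sigma_i(r)\cdot\psi)^2=2\sum_{k\in\K}a_k^2(1-\cos k\cdot r)|\Pi_k\psi|^2\geq c\,\|r\|^2|\psi|^2 .
\end{equation}
Indeed, let $r_i$ be the coordinate farthest from $2\pi\Z$, and take $j\neq i$. One of $r_j$ and $r_i+r_j$ is at least half as far from $2\pi\Z$. By (H), two non-parallel vectors $k\in\K$ then satisfy $1-\cos k\cdot r\geq c\|r\|^2$, which gives \eqref{coer}.

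\smallskip\noindent\emph{Step 2.} Lift $\zeta=(r_0,p_0)$ to a vector of minimal length, and put $\eps=\langle\zeta\rangle$. Let $(\bar r_t,\bar p_t)$ be the solution of \eqref{rel} without noise, and let $Y_t=\eps^{-1}(\Xi_t\zeta-(\bar r_t,\bar p_t))$. Then $Y_0=0$, and $Y$ solves \eqref{rel} with $\sigma_i$ replaced by $y\mapsto\eps^{-1}\sigma_i(\bar r_t+\eps y)$. Uniformly in $\zeta$, these coefficients are bounded by $C(1+|y|)$ and have bounded derivatives of every positive order. Hence all Malliavin--Sobolev norms of $Y_t$ are uniformly bounded. So are all moments of the Jacobian matrix $P_t$ of this equation and of its inverse.

We use the following criterion \cite[Section 2.1]{Nua}. Suppose a family of random vectors is bounded in every Malliavin--Sobolev norm, and the inverse determinants of its Malliavin matrices are bounded in every $L^n$. Then the densities form a bounded subset of the Schwartz space.

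The Malliavin matrix of $Y_t$ is $P_t\mathcal C_tP_t^\top$, where $\det P_t=e^{-d\kappa t}$. For a unit vector $\eta$, write $(P_u^{-1})^\top\eta=(\varphi_u,\psi_u)\in\R^d\times\R^d$. By \eqref{coer}, for $t\geq1$,
\begin{equation}\label{mall}
\eta^\top\mathcal C_t\eta=\eps^{-2}\int_0^t\sum_i(\sigma_i(r_u)\cdot\psi_u)^2du\geq c\,\eps^{-2}\int_0^1\|r_u\|^2|\psi_u|^2du .
\end{equation}

\smallskip\noindent\emph{Step 3.} The noise acts only on the velocity, so $\dot\psi=\kappa\psi-\varphi$ and $|\psi_0|+|\dot\psi_0|\geq c$. By Kolmogorov's criterion, $Y$ and $P^{-1}$ are $1/3$-H\"older on $[0,1]$, with constants bounded in every $L^n$. Integrating once, we find a random variable $\Gamma\geq1$, not depending on $\eta$ and with uniformly bounded moments, such that
\[
|r_u-\bar r_u|\leq\eps\Gamma u^{4/3},\qquad|\psi_u-\psi_0-u\dot\psi_0|\leq\Gamma u^{4/3},\qquad u\in[0,1].
\]
For a small constant $c_1>0$ and every $h\in(0,1]$, each of the sets
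\[
\{u\in[0,h]:|\psi_0+u\dot\psi_0|\leq c_1h\},\qquad\{u\in[0,h]:\|\bar r_u\|\leq c_1\eps h\}
\]
has measure at most $h/4$. The first set is empty if $|\dot\psi_0|\leq|\psi_0|/2$, and otherwise has measure at most $Cc_1h$. The second is empty if $|p_0|\leq\eps/4$. Otherwise one coordinate of $\bar r$ moves monotonically with speed between $e^{-\kappa}\mathsf v$ and $\mathsf v$, for some $\mathsf v\geq c\eps$. It comes close to at most $2+\mathsf vh$ points of $2\pi\Z$, and spends a time at most $Cc_1\eps h/\mathsf v$ near each. The total is at most $Cc_1h$.

Take $h=(c_1/2\Gamma)^3$. On a set of times of measure at least $h/2$ we then have both $|\psi_u|\geq c_1h/2$ and $\|r_u\|\geq c_1\eps h/2$. By \eqref{mall}, the smallest eigenvalue of $\mathcal C_t$ is at least $c\,\Gamma^{-15}$. The criterion applies, and the Fourier bound in part 1 follows. Summing it over $\xi$ bounds the density.

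\smallskip\noindent\emph{Step 4.} For part 2, take $|y|=1$ and repeat the argument with $X_mr$, $|r|$ and $1$ in place of $\sigma_i(r)$, $\|r\|$ and $\eps$. The analogue of \eqref{coer} follows by letting $r\to0$ along rays. Thus the density of $A_1y$ is at most $C(1+|\cdot|)^{-2d-1}$. In polar coordinates, the integral of $|G\,\cdot|^{-\beta}$ against this radial function is at most $C\Psi_\beta(G)$.
\end{proof}

\section{Volume exponents and their dependence on the Stokes number}\label{s5}

\subsection{Properties of $\Sigma$, $\Lambda$ and $q_*$}

\begin{Lemma}\label{psi}
With $\chi(G)=s_1/s_{2d}$, we have $c/J(G)\leq\Psi(G)\leq C(1+\log\chi(G))/J(G)$.
\end{Lemma}

\begin{proof}
We may assume that $G$ is diagonal. Then $\P(|Gg|\leq u)\leq J^{-1}u^d\min(1,u/s_{2d})$. Insert this in $\Psi=d\int_0^\infty u^{-d-1}\P(|Gg|\leq u)\,du$ for $u\leq s_1$, and use the bound $1$ for $u>s_1$. This gives the upper estimate. For the lower one, the event $\{|g_i|\leq\min(1,s_d/s_i)\text{ for all }i\}$ has probability at least $c\,s_d^d/J$, and on it $|Gg|\leq Cs_d$.
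\end{proof}

\begin{Lemma}\label{clt}
For every $\kappa\geq0$, $(\log J_n-n\Sigma)/\sqrt n$ converges in law to a centered Gaussian variable with positive variance.
\end{Lemma}

\begin{proof}
We use the following theorem \cite{GG,BQ}. Let $\nu$ be a law on $\mathrm{SL}_{2d}(\R)$ under which some positive power of the norm is integrable, and whose support generates a Zariski dense semigroup. Then the vector of logarithms of the singular values of a product of independent $\nu$-distributed matrices satisfies a central limit theorem. The limit is non-degenerate on the hyperplane of vectors with zero sum.

We apply it to $\hat A_1=e^{\kappa/2}A_1$, which has determinant one. Let $\mathsf e,\mathsf f,\mathsf h$ be the standard basis of $\mathfrak{sl}_2$, with $\mathsf e$ upper triangular. The equation for $e^{\kappa t/2}A_t$ has drift $\mathcal N=(\mathsf e+\frac\kappa2\mathsf h)\otimes I$ and noise matrices $\mathsf f\otimes X_m$. By the support theorem, applied with controls concentrating at a time $u$,
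\begin{equation}\label{supp}
e^{(1-u)\mathcal N}e^{\mathsf f\otimes X}e^{u\mathcal N}\in\supp\operatorname{Law}(\hat A_1),\qquad u\in[0,1],\quad X\in\mathfrak{sl}_d .
\end{equation}
The Zariski closure of a semigroup of invertible matrices is a group. In our case it contains $e^{\mathcal N}$, and hence $e^{-u\mathcal N}e^{\mathsf f\otimes X}e^{u\mathcal N}$. Its Lie algebra therefore contains $(\operatorname{ad}\mathcal N)^j(\mathsf f\otimes X)$ for all $j$.

Since $[\mathsf e+\frac\kappa2\mathsf h,\mathsf f]=\mathsf h-\kappa\mathsf f$ and $[\mathsf e+\frac\kappa2\mathsf h,\mathsf h]=-2\mathsf e$, the Lie algebra contains $\mathfrak{sl}_2\otimes\mathfrak{sl}_d$. Next,
\[
[\mathsf h\otimes X,\mathsf e\otimes X]=2\,\mathsf e\otimes X^2,\qquad[\mathsf h\otimes X,\mathsf f\otimes X]=-2\,\mathsf f\otimes X^2 ,
\]
and we can choose $X$ with $\tr X^2\neq0$. So it contains both off-diagonal blocks $\mathsf e\otimes\mathfrak{gl}_d$ and $\mathsf f\otimes\mathfrak{gl}_d$, which generate $\mathfrak{sl}_{2d}$.
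\end{proof}

Set $C_1=2^{d+1}C_0$. For integers $T\geq1$, define
\begin{equation}\label{theta}
\Theta_q(T)=\E\big(C_1\Psi(A_{T-1})\big)^q .
\end{equation}

\begin{Proposition}\label{expo}
Let $q\in(0,1]$.
\begin{itemize}
\item[1.] $\Lambda(q)=\sup_TT^{-1}\log\E J_T^{-q}=\inf_TT^{-1}\log\Theta_q(T)=\lim_TT^{-1}\log\Theta_q(T)$.
\item[2.] $\Lambda$ is convex, and $\Lambda(q)/q\to-\Sigma$ as $q\to0$.
\item[3.] $\Lambda(q)<0$ for $q<q_*$ and $\Lambda(q)>0$ for $q>q_*$. Moreover, $q_*>0$ if and only if $\Sigma>0$.
\item[4.] $\Sigma$, $\Lambda(q)$ and $q_*$ are continuous functions of $\kappa\in[0,\infty)$.
\item[5.] For $\kappa=0$, we have $\Sigma>0$ and $\Lambda(1)<0$.
\end{itemize}
\end{Proposition}

\begin{proof}
1. The sequence $\E J_T^{-q}$ is supermultiplicative, which gives the first equality. Lemma~\ref{dens} gives $\E\Psi(GA_1G')\leq C_0\Psi(G)\Psi(G')$ for fixed $G,G'$. Write $A_{T+T'-1}$ as a product of three independent factors, the middle one distributed as $A_1$, and apply Jensen's inequality to that factor. This shows that $\Theta_q(T+T')\leq\Theta_q(T)\Theta_q(T')$.

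It remains to compare the two growth rates. One inequality is the lower bound in Lemma~\ref{psi}. On the event $\{\chi(A_T)\leq e^{LT}\}$ we have $\Psi(A_T)\leq C(1+LT)/J_T$. The complementary event contributes at most $e^{-LT}\E[\Psi(A_T)^q\chi(A_T)]\leq Ce^{(C-L)T}$ to $\E\Psi(A_T)^q$. For large $L$ this is negligible compared with $\E J_T^{-q}\geq e^{-CT}$.

The same arguments, with logarithms in place of powers, give
\begin{equation}\label{sig}
\Sigma=\inf_T\frac1T\E\log J_T,\qquad-\Sigma=\inf_T\frac1T\E\log\big(C_1\Psi(A_{T-1})\big).
\end{equation}

2. Convexity follows from H\"older's inequality, and $\Lambda(q)\geq-q\Sigma$ from Jensen's. For the reverse inequality, let $q\to0$ in $\Lambda(q)/q\leq(qT)^{-1}\log\Theta_q(T)$ and use \eqref{sig}.

3. If $\Sigma<0$, then $\Lambda(q)\geq-q\Sigma>0$. If $\Sigma=0$, Lemma~\ref{clt} gives $\E J_T^{-q}\to\infty$, so $\Lambda(q)>0$ by part 1. If $\Sigma>0$, then $\Lambda$ is negative near $0$ and tends to $0$ there, and the claim follows from convexity.

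4. The finite-time expectations above are continuous in $\kappa$, and $C_1$ can be chosen locally constant. By part 1 and \eqref{sig}, both $\Lambda(q)$ and $\Sigma$ are at once a supremum and an infimum of continuous functions. They are therefore continuous. Part 3 then gives the continuity of $q_*$.

5. For $\kappa=0$ we have $\det A_T=1$. The function $j\mapsto\log(s_1\cdots s_j)$ is concave and vanishes at $j=0$ and $j=2d$. Hence $J_T\geq1$ and $\log\chi(A_T)\leq C\log J_T$. By Lemma~\ref{clt}, $J_T\geq1$ forces $\Sigma>0$. By Lemma~\ref{psi}, $\Psi(A_T)\leq C(1+\log J_T)/J_T$, which is bounded and tends to $0$ in probability. So $\Theta_1(T)<1$ for large $T$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{small}

Since $\tau\to\infty$ corresponds to $\kappa\to0$, the continuity statement and part 2 follow from Proposition~\ref{expo}. It remains to prove part 1.

Measure time in units of $\tau$ and put $\eps=\sqrt\tau$. Then \eqref{lin} becomes $R''+R'=\eps\dot BR$, and the sum of its first $d$ exponents is $\tau\Sigma$. For a $d\times d$ matrix solution with $R_0=I$ and $R_0'=Y_0$, the matrix $Y=R'R^{-1}$ satisfies
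\[
dY=-(Y+Y^2)\,ds+\eps\,dB,\qquad d\log\det R=\tr Y\,ds,
\]
as long as it stays bounded. Let $f(Y)=\tr(Y-Y^2/2+Y^3/3)$. Because $X_m^2=0$, the second-order term in It\^o's formula for $f$ vanishes, and the drift telescopes:
\begin{equation}\label{ito}
\tr Y\,ds=-\tr Y^4\,ds-df(Y)+\eps\,Df(Y)[dB].
\end{equation}

Let $dO=-O\,ds+dB$ with $O_0=0$. Put $S=\eps^{-10}$ and $\eta=\eps^{9/10}$. The event $\mathcal O=\{\sup_{s\leq S}\eps|O_s|\leq\eta\}$ has $\P(\mathcal O^c)\leq CS\exp(-c\eps^{-1/5})$. We have
\[
Y_s=e^{-s}Y_0+\eps O_s-\int_0^se^{-(s-u)}Y_u^2\,du .
\]
Suppose that $|Y_0|\leq1/8$ and that $\mathcal O$ occurs. As long as $|Y|\leq1/2$, Gronwall's inequality gives $|Y_s|\leq2\eta+\frac18e^{-s/2}$. For small $\eps$, this bound therefore holds on all of $[0,S]$. It follows that $|Y_s-\eps O_s|\leq C(\eta^2+e^{-s/2})$, and hence
\[
|\tr Y_s^4-\eps^4\tr O_s^4|\leq C(\eta^5+e^{-s/2}).
\]

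The minors of $Y_0$ are linearly independent polynomials. We can thus fix finitely many matrices $Y_0^{(i)}$, of norm at most $1/8$, whose graphs have Pl\"ucker vectors spanning $\wedge^d\R^{2d}$. On $\mathcal O$ we then have $J_S\leq C\max_i\det R_S^{(i)}$. By \eqref{ito},
\[
\log J_S\leq-\eps^4\int_0^S\tr O_s^4\,ds+C(1+\eta^5S)+\sum_i|N_i|\qquad\text{on }\mathcal O .
\]
Here $N_i$ is the martingale term in \eqref{ito}, stopped when $|Y^{(i)}|$ reaches $1/2$, so $\E|N_i|\leq C\eps\sqrt S$. Both $\log J_S$ and $\int_0^S\tr O^4ds$ have $L^2$ norm $O(S)$, so the contribution of $\mathcal O^c$ is negligible.

By Wick's formula and $X_m^2=0$, we have $\E\tr O_s^4=c_0(1-e^{-2s})^2$, because
\[
\frac14\sum_{m,n}\tr(X_mX_nX_mX_n)=\frac14\sum_{m,n}(k_m\cdot b_n)^2(k_n\cdot b_m)^2=c_0 .
\]
By subadditivity, $\tau\Sigma\leq S^{-1}\E\log J_S\leq-c_0\eps^4+C\eps^{9/2}$, which is part 1. \qed

\section{Upper bounds: a tree of coverings}\label{s6}

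Let $\tilde J(G)=\max_{d\leq j\leq2d}s_1\cdots s_j$, and let $c_d$ be a large constant depending only on $d$. For $T\geq1$ and $\delta\in(0,1]$, set
\[
\omega=\begin{cases}c_d\,\tilde J(A_T)&\text{if }\delta H_T^2\leq1,\\ c_d\,H_T^{2d}&\text{otherwise.}\end{cases}
\]
Then $|\log\omega|\leq C(1+\log H_T)$, and $\omega\to c_d\tilde J(A_T)$ as $\delta\to0$. Let $\Omega_n$ be a product of $n$ independent copies of $\omega$.

\begin{Proposition}\label{cover}
There is $C_2=C_2(T,\delta)$ such that, for all $s\geq0$, $V\geq1$ and $n\geq0$,
\[
\E\big[M(s+(n+1)T)\,\big|\,\F_s\big]\leq\mu_s(|v|>V)+\E\min\Big(m,\frac{C_2V^d\,\Omega_n}{R_0}\Big)\Big|_{m=M(s)} .
\]
\end{Proposition}

\begin{proof}
\emph{Step 1.} We construct finite partitions of $\Phi_{s,s+jT}(\{|v|\leq V\})$ into Borel cells. Each cell $\ell$ is contained in a ball $B(z_\ell,r_\ell)$ with $r_\ell\leq\delta$, and carries a label $\Omega_\ell$. All these data are $\F_{s+jT}$-measurable. For $j=0$ we use at most $CV^d$ cells, with radius $\delta$ and label $1$.

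Consider a cell of generation $j$ with radius $r$. Let $\Xi$, $A$, $H$ and $\omega$ refer to the flow relative to its center during the next time $T$. Suppose first that $\delta H^2\leq1$. For $|\zeta|\leq r$ we have $|A^{-1}(\Xi\zeta-A\zeta)|\leq H^2r^2\leq r$. Thus $\Xi B(0,r)$ lies in the ellipsoid $AB(0,2r)$. With $\varrho=\min(1,s_{d+1}(A))$, this ellipsoid is covered by at most
\[
c_d\prod_{i=1}^{2d}\max(1,s_i/\varrho)=c_d\,\varrho^{-d}\tilde J(A)
\]
balls of radius $\varrho r$ centered on a grid. If instead $\delta H^2>1$, we cover $\Xi B(0,r)\subset B(0,Hr)$ by $c_dH^{2d}$ balls of radius $r$.

In both cases we partition the image of the cell according to these balls, and give each child the label $\Omega_\ell\,\omega$. The radii $r'$ of the children satisfy $\sum(r')^d\leq\omega r^d$.

\smallskip\noindent\emph{Step 2.} Let $m_\ell$ be the $\mu_s$-mass of the preimage of the cell $\ell$. The masses of the children add up to that of their parent. By Section~\ref{s3}, the variable $\omega$ of each cell of generation $j$ is independent of $\F_{s+jT}$ and has a fixed law. Induction on $n$ gives, for every Borel $\phi\geq0$ and with sums over generation $n$,
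\[
\E\Big[\sum_\ell m_\ell\,\phi(\Omega_\ell)\Big|\F_s\Big]\leq M(s)\,\E\phi(\Omega_n),\qquad
\E\Big[\sum_\ell r_\ell^d\,\phi(\Omega_\ell)\Big|\F_s\Big]\leq CV^d\,\E[\Omega_n\phi(\Omega_n)] .
\]
No independence between different cells is needed here.

\smallskip\noindent\emph{Step 3.} During one further interval of length $T$, the positions of the particles in the cell $\ell$ stay in a moving ball of radius $Hr_\ell$. By Lemma~\ref{kill}, the mass surviving from this cell has conditional expectation at most $Cr_\ell^d/R_0$. It is also at most $m_\ell$. Use the first bound when $\Omega_\ell\leq a$ and the second otherwise. The total is at most
\[
M(s)\,\P(\Omega_n>a)+C_2V^dR_0^{-1}\,\E[\Omega_n;\Omega_n\leq a].
\]
Choose $a=R_0M(s)/(C_2V^d)$, and add the mass initially outside $\{|v|\leq V\}$.
\end{proof}

If $\Sigma<0$, then $\lambda_{d+1}\leq\Sigma/d<0$, so $T^{-1}\E\log\tilde J(A_T)\to\Sigma$. For every $\eta>0$, we can therefore choose first $T$ and then $\delta$ so that
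\begin{equation}\label{neg}
\E\log\omega\leq T(\Sigma+\eta).
\end{equation}
For $\Sigma\geq0$ we use large deviations instead.

\begin{Proposition}\label{poly}
Let $q'>q_*$. For every $N$ there is $C_N$, independent of $R_0$, such that
\[
\E\big[M(t);\,R_0M(t)>t^{-1/q'}\big]\leq C_Nt^{-N},\qquad t\geq1 .
\]
\end{Proposition}

\begin{proof}
It suffices to consider large $t$. If $q'>1$, the event is then empty by \eqref{univ}. Otherwise fix $q\in(q_*,q')$, so that $\Lambda(q)>0$. When $J\leq1$ we have $s_{d+1}\leq1$, and hence $\tilde J=J$. Therefore
\[
\E\tilde J(A_T)^{-q}\geq\E J_T^{-q}-1\longrightarrow\infty,\qquad T\to\infty,
\]
and we can fix $T$ and $\delta$ with $\E\omega^{-q}>1$.

Let $I$ be the Cram\'er rate function of $-\log\omega$. Since $\sup_a(qa-I(a))=\log\E\omega^{-q}>0$, there are $0<a<a_0$ with $I(a_0)<qa$. Cram\'er's lower bound gives $\P(\Omega_n\leq e^{-an})\geq e^{-qan}$ for large $n$. Choose
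\[
V=\log t,\qquad\eps=\frac{t^{-1/q'}}{2C_2V^d},\qquad n=\Big\lceil\frac{\log(1/\eps)}a\Big\rceil,\qquad h=(n+1)T\leq C\log t .
\]
Then $\P(\Omega_n\leq\eps)\geq c\eps^q$.

Let $u(s)=\E[M(s);R_0M(s)>t^{-1/q'}]$, a non-increasing function of $s$. On the event in this definition, $C_2V^d\eps/R_0\leq M(s)/2$. Proposition~\ref{cover} and \eqref{vel} thus give
\[
u(s+h)\leq(1-c\eps^q)\,u(s)+Ce^{-c\log^2t}.
\]
Iterate this $\lfloor t/h\rfloor$ times. Since $q<q'$, the quantity $\eps^qt/h$ grows at least like a positive power of $t$, and the claim follows.
\end{proof}

\section{Lower bounds: the potential at a tagged particle}\label{s7}

Fix an integer $T\geq2$, and write $\G_n=\F_{nT}$ and $M_n=M(nT)$. For $z\in\supp F_0$, let $Z_n=\Phi_{nT}z$ and define
\[
U_n=\int_E\langle z'-Z_n\rangle^{-d}\mu_{nT}(dz'),\qquad K_n=K_{nT,(n+1)T}(Z_n),\qquad
G_n=D\Phi_{nT+1,(n+1)T}(\Phi_{nT+1}z).
\]
Thus $K_n$ is the killing accumulated by the tagged particle during the $n$-th block. The matrix $G_n$ is independent of $\F_{nT+1}$ and has the law of $A_{T-1}$. Since $d<2d$, $U_0$ is bounded uniformly in $z$.

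\begin{Lemma}\label{path}
For all $\zeta\in E\setminus\{0\}$ and $\beta>0$,
\[
\langle\Xi_T\zeta\rangle^{-\beta}\leq2^\beta|A_T\zeta|^{-\beta}\,\mathbb I_{\{|\zeta|<1\}}+H_T^{3\beta}.
\]
\end{Lemma}

\begin{proof}
Write $H=H_T$ and $\eta=\Xi_T\zeta$. We may assume that $|\eta|<H^{-3}$. Then $|\zeta|\leq H|\eta|<1$, and
$|\eta-A_T\zeta|\leq H|\zeta|^2\leq H^3|\eta|^2\leq|\eta|$. Hence $|A_T\zeta|\leq2|\eta|$.
\end{proof}

\begin{Proposition}\label{pot}
The following statements hold with constants $C$ that depend on $T$, but not on $z$, $n$ or $R_0$.
\begin{itemize}
\item[1.] $U_{n+1}\leq V_n+V_n'$, where $V_n,V_n'\geq0$ satisfy
\[
\E[V_n|\G_n,G_n]\leq C_1\Psi(G_n)\,U_n,\qquad\E[V_n'|\G_n]\leq CM_n .
\]
\item[2.] For $q\in(0,1]$, we have $\E[U_{n+1}^q|\G_n]\leq\Theta_q(T)\,U_n^q+CM_n^q$.
\item[3.] For $t\in[(n+1)T,(n+2)T]$, we have $\E[\rho_t(x_{0,t}(z))|\G_n]\leq CU_n$. In particular, $\E[K_{n+1}|\G_n]\leq CR_0U_n$.
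\end{itemize}
\end{Proposition}

\begin{proof}
Let $\Xi$ be the flow relative to $Z_n$, started at time $nT$, and let $\tilde\mu$ be the translate of $\mu_{nT}$ by $-Z_n$. By \eqref{push}, $U_{n+1}\leq\int\langle\Xi_T\zeta\rangle^{-d}\tilde\mu(d\zeta)$. Apply Lemma~\ref{path}, writing $A_T=G_nA_1$, and set
\[
V_n=2^d\int_{|\zeta|<1}|G_nA_1\zeta|^{-d}\,\tilde\mu(d\zeta),\qquad V_n'=H_T^{3d}M_n .
\]
Since $A_1$, $G_n$ and $\G_n$ are independent, Lemma~\ref{dens} gives part 1. Part 2 follows from $(V_n+V_n')^q\leq V_n^q+(V_n')^q$ and the conditional Jensen inequality.

For part 3, let $\bar\rho_t\geq\rho_t$ be the spatial density of $(\Phi_{nT,t})_*\mu_{nT}$. It is continuous, so
\[
\bar\rho_t(x_{0,t}(z))=\lim_{\delta\to0}\frac1{|B_\delta|}\int\mathbb I_{\{\|r_{t-nT}(\zeta)\|\leq\delta\}}\,\tilde\mu(d\zeta),
\]
where $r_u(\zeta)$ is the position component of $\Xi_u\zeta$ and $B_\delta$ is a ball in $\R^d$. Now use Fatou's lemma and the density bound in Lemma~\ref{dens}.
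\end{proof}

\begin{Proposition}\label{sum}
If $q\in(0,1]$ and $\Lambda(q)<0$, then $\int_0^\infty M(t)^qdt=\infty$ almost surely.
\end{Proposition}

\begin{proof}
Choose $T$ with $\Theta:=\Theta_q(T)<1$. Given $N$, let $\nu$ be the first $n$ such that $\sum_{k\leq n}M_k^q>N$. By Proposition~\ref{pot}, the numbers $y_n=\E[U_n^q;n<\nu]$ satisfy
\[
y_{n+1}\leq\Theta y_n+C\,\E[M_n^q;n<\nu].
\]
Hence $\sum_ny_n\leq(U_0^q+CN)/(1-\Theta)$, and part 3 of that proposition gives $\E\sum_{n<\nu}K_{n+1}^q<\infty$.

So, for each $z$, we have $K_{0,\infty}(z)<\infty$ almost surely on $\{\nu=\infty\}$. By Fubini's theorem, $\lim_tM(t)=\int e^{-K_{0,\infty}}d\mu_0>0$ almost surely on this event. This contradicts \eqref{univ} unless $\P(\nu=\infty)=0$. Since $N$ is arbitrary, $\sum_nM_n^q=\infty$ almost surely.
\end{proof}

\begin{Proposition}\label{ann}
Let $p_T=\P(C_1\Psi(A_{T-1})\leq1/2)$. Then $\liminf_{t\to\infty}t^{-1}\log\E M(t)\geq T^{-1}\log p_T$.
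\end{Proposition}

\begin{proof}
Assume that $p=p_T>0$. The event $\mathcal A_n=\{C_1\Psi(G_j)\leq1/2\text{ for all }j<n\}$ belongs to $\G_n$ and has probability $p^n$. By Proposition~\ref{pot} and \eqref{univ}, the numbers $u_n=\E[U_n|\mathcal A_n]$ satisfy
\[
u_{n+1}\leq\frac{u_n}2+\frac C{n+1},\qquad\text{so that}\qquad u_n\leq\frac C{n+1}.
\]
For $j+2\leq n$, drop the conditions on $G_j$ and $G_{j+1}$ and use the independence of the later matrices. This gives
\[
\E[K_{j+1};\mathcal A_n]\leq p^{n-j-2}\,\E[K_{j+1};\mathcal A_j]\leq Cp^{n-2}u_j .
\]
Likewise $\E[K_0;\mathcal A_n]\leq Cp^{n-1}$, by \eqref{first}. Thus $\E[K_{0,nT}(z)|\mathcal A_n]\leq C\log n$ for $n\geq2$. Jensen's inequality yields $\E e^{-K_{0,nT}(z)}\geq p^nn^{-C}$, and we integrate this against $\mu_0$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T3}}\label{s8}

\subsection{Exponential decay}

Let $\Sigma<0$. By \eqref{neg}, we can arrange that $\E\log\omega<0$. Then $\E\omega^q<1$ for some $q\in(0,1)$. Apply Proposition~\ref{cover} with $s=0$ and with $V$ larger than all initial speeds. Since $\min(a,b)\leq a^{1-q}b^q$,
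\[
\E M((n+1)T)\leq M(0)^{1-q}\,(C_2V^d/R_0)^q\,(\E\omega^q)^n .
\]
This is the upper bound in part 1 of Theorem~\ref{T1}. The almost sure bound follows from the Borel--Cantelli lemma and the monotonicity of $M$.

For the lower bound, take $u=0$ and $X=LX'$ in \eqref{supp}, with $X'$ invertible and $L\to\infty$. The resulting matrices have $J\geq cL^d$ and $\chi\leq CL^2$. By Lemma~\ref{psi}, $p_2>0$, and Proposition~\ref{ann} applies.

\subsection{The algebraic exponent}

Let $\Sigma\geq0$. Lemmas~\ref{psi} and~\ref{clt}, together with $\E\log\chi(A_T)\leq CT$, give $\liminf_Tp_T\geq1/2$. Letting $T\to\infty$ in Proposition~\ref{ann} shows that $t^{-1}\log\E M(t)\to0$.

Let $q'>q_*$. Proposition~\ref{poly} gives $\E M(t)\leq Ct^{-1/q'}$. With the Borel--Cantelli lemma, it also gives $R_0M(n)\leq n^{-1/q'}$ for all large $n$, almost surely. So both upper limits in part 2 are at most $-1/q_*$.

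Let now $0<q<q_*$. By Proposition~\ref{sum} and Jensen's inequality, neither $M^q$ nor $(\E M)^q$ is integrable in time. So both upper limits are at least $-1/q$. This proves part 2.

\subsection{The mean-field order}

Assume that $\Lambda(1)<0$. Choose $T$ with $\Theta_1(T)<1/4$. By dominated convergence, there is $\beta\in(d,d+1]$ with $C_1\E\Psi_\beta(A_{T-1})\leq1/4$. Put $p=\beta/d\in(1,2)$ and
\[
\mathcal E_n=\iint\langle z-z'\rangle^{-\beta}\mu_{nT}(dz)\,\mu_{nT}(dz'),\qquad\ell_n=M_{n+1}-M_{n+2}.
\]

\smallskip\noindent\emph{Step 1.} We claim that
\begin{equation}\label{en}
\E[\mathcal E_{n+1}|\G_n]\leq\tfrac14\mathcal E_n+CM_n^2,\qquad\E[\ell_n^p|\G_n]\leq C\,\mathcal E_nM_n^{2p-2}.
\end{equation}
The first bound follows from \eqref{push} and Lemmas~\ref{path} and~\ref{dens}, applied to each pair $z,z'$.

For the second, let $\bar\rho_t$ be as in the proof of Proposition~\ref{pot}, and let $\|\cdot\|_*$ be the norm of $H^{(\beta-d)/2}(\T^d)$. For $\eps\leq1$ and large $N$, we have $\sum_\xi(1+|\xi|)^{\beta-d}(1+\eps|\xi|)^{-N}\leq C\eps^{-\beta}$. The Fourier bound in Lemma~\ref{dens} therefore gives $\E[\|\bar\rho_t\|_*^2|\G_n]\leq C\mathcal E_n$ for $t\in[(n+1)T,(n+2)T]$. Splitting the Fourier series at an optimal frequency gives Nash's inequality
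\[
\|\bar\rho_t\|_2^{2p}\leq C\|\bar\rho_t\|_*^2\,\|\bar\rho_t\|_1^{2p-2}.
\]
Since $\|\bar\rho_t\|_1=M_n$ and $\ell_n\leq R_0\int_{(n+1)T}^{(n+2)T}\|\bar\rho_t\|_2^2\,dt$, the claim follows.

\smallskip\noindent\emph{Step 2.} Define
\[
m_n^2=\sum_{k\leq n}2^{k-n}M_k^2,\qquad f_n=(\mathcal E_n/m_n^2)^{1/p},\qquad\xi_n=\ell_n/m_n^2 .
\]
Since $m_{n+1}^2\geq m_n^2/2$ and $M_n\leq m_n$, \eqref{en} gives
\[
\E[f_{n+1}^p|\G_n]\leq\tfrac12f_n^p+C,\qquad\E[\xi_n^p|\G_n]\leq Cf_n^p .
\]
Thus $f_n$ and $\xi_n$ are bounded in $L^p$. By Jensen's inequality, $\E[f_{n+1}|\G_n]\leq2^{-1/p}f_n+C$ and $\E[\xi_n|\G_n]\leq Cf_n$.

The averages of martingale differences bounded in $L^p$, $p>1$, tend to zero almost surely \cite[Theorem 2.18]{HH}. Applying this to $f_{n+1}-\E[f_{n+1}|\G_n]$ shows that $\sum_{k\leq n}f_k\leq Cn+o(n)$. Applying it to $\xi_n-\E[\xi_n|\G_n]$, separately for even and odd $n$, then gives a deterministic $C_3$ with
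\begin{equation}\label{lln}
\limsup_{n\to\infty}\frac1n\sum_{k\leq n}\xi_k\leq C_3,\qquad\P\text{-a.s.}
\end{equation}
Fix $\delta>0$ with $(1-3\delta)p>1$. By the Borel--Cantelli lemma, $\xi_n\leq n^{1-3\delta}$ for large $n$. By \eqref{univ}, $m_n\leq C/n$. Hence $\ell_n\leq Cn^{-1-3\delta}$ for large $n$, almost surely.

\smallskip\noindent\emph{Step 3.} Suppose that $n$ is large and $M_{n+1}\geq(n+1)^{-1-2\delta}$. Then $M_k-M_{k+1}\leq Cn^{-\delta}M_{n+1}$ for $n/2\leq k\leq n+1$. It follows that $M_{n+2}\geq M_{n+1}/2$ and $m_n^2\leq3M_{n+1}^2$, so
\[
\frac1{M_{n+2}}-\frac1{M_{n+1}}=\frac{\xi_nm_n^2}{M_{n+1}M_{n+2}}\leq6\,\xi_n .
\]
By Proposition~\ref{sum} with $q=1$, there are arbitrarily large $n_0$ with $M_{n_0}\geq n_0^{-1-\delta}$. Starting from such an $n_0$, induction and \eqref{lln} give
\[
\frac1{M_n}\leq n_0^{1+\delta}+6\sum_{k\leq n}\xi_k\leq n^{1+2\delta},\qquad n\geq n_0 .
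\]
Therefore $\liminf_nnM_n\geq1/(6C_3)$. This completes the proof of Theorem~\ref{T1}. \qed

\subsection{Proof of Theorem \ref{T3}}

\emph{Lower bounds on $t_\vt$.} For $q\in(0,1]$ we have $1-e^{-K}\leq K^q$. By Markov's inequality, \eqref{first} and Proposition~\ref{pot},
\begin{equation}\label{half}
\P(t_\vt\leq t)\leq\frac{\sup_z\E K_{0,t}(z)^q}{1-\vt}\leq CR_0^q\sum_{n\leq t/T}\ \sum_{j\leq n}\Theta_q(T)^j .
\end{equation}
If $\Lambda(q)<0$, choose $T$ with $\Theta_q(T)<1$. The right side is then at most $CR_0^q(1+t)$. This gives the required lower bounds when $q_*>0$ and when $\Lambda(1)<0$. When $\Sigma=0$, it is enough that $\P(t_\vt\leq1)\to0$, which also follows from \eqref{half}.

If $\Sigma<0$ and $\eta>0$, Proposition~\ref{expo} provides $q$ and $T$ with $\log\Theta_q(T)\leq qT(|\Sigma|+\eta)$. The right side of \eqref{half} then tends to zero for $t=\log(1/R_0)/(|\Sigma|+2\eta)$.

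\smallskip\noindent\emph{Upper bounds on $t_\vt$.} Let $\Sigma<0$ and $0<\eta<|\Sigma|/2$, and choose $T,\delta$ as in \eqref{neg}. Take $n=\lceil\log(1/R_0)/(T(|\Sigma|-2\eta))\rceil$. By the law of large numbers, $\Omega_n/R_0\to0$ in probability. Proposition~\ref{cover} gives $\E M((n+1)T)\to0$, so $\P(t_\vt>(n+1)T)\to0$.

Let $\Sigma\geq0$ and $q'>q_*$. Proposition~\ref{poly}, with $t=(\vt R_0M(0))^{-q'}$, gives $\P(t_\vt>t)\to0$. Finally, \eqref{univ} shows that $R_0t_\vt$ is always bounded above by a constant. \qed

\section{Beyond constant rates and white noise}\label{s9}

\subsection{What the proofs also give}

The loss term enters only through Lemma~\ref{kill} and through upper bounds on the killing rate by a multiple of $\rho$. The theorems therefore remain true if $R_0\rho(x)$ is replaced by $R_0\int k(v,v')F(x,v')\,dv'$, where $k$ is continuous and bounded between two positive constants. The constant in \eqref{univ} changes accordingly.

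Proposition~\ref{pot} also holds for $R_0=0$. In that case $\int\rho_t^{1+q}dx=\int\rho_t(x_{0,t}(z))^q\mu_0(dz)$, and we obtain
\[
\sup_{t\geq0}\E\int_{\T^d}\rho_t^{1+q}\,dx<\infty,\qquad0<q<q_* .
\]
So non-coalescing particles have uniformly integrable spatial densities whenever $\Sigma>0$. This is a quantitative form of the space-filling behavior predicted in \cite{Bec}.

\subsection{What remains open}

We have not shown that $\Sigma$ changes sign only once, as the simulations in \cite{Bec} suggest. Part 2 of Theorem~\ref{T1} identifies the best exponent in an upper bound for $M$. We have not proved that the upper limit there is a limit, except when $\Sigma=0$ or $\Lambda(1)<0$. The obstacle is to exclude rare, very large and sudden losses of mass. The limits in Theorem~\ref{T3} are true limits in every regime.

Two changes of model would need new arguments. For the kernel $|v-v'|$ of \cite{FHP}, Lemma~\ref{kill} fails, since particles with equal velocities do not collide. For the Ornstein--Uhlenbeck forcing of \cite{CFX1,CFX2} with positive correlation time, successive blocks of the linearized flow are no longer independent.

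\end{document}
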